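\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cT}{\mathcal{T}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Maximum $\{0,1,\ldots,t\}$-Cliques in Dual Polar Graphs]{Maximum $\{0,1,\ldots,t\}$-Cliques in Dual Polar Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{51E20; 05B25; 05D05}

\begin{abstract}
Ihringer and Metsch determined the largest sets of generators of a finite classical polar space of rank $d$ that pairwise meet in codimension at most $t$, under a lower bound on $d$ that is quadratic in $t$. We give a short elementary proof of their theorem, based on covering such a set by balls of decreasing radius. The proof uses no eigenvalues, treats all fields and all types of polar spaces at once, and needs only $d\ge 4t+2$.

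\smallskip
\noindent\textbf{Erd\H{o}s-Ko-Rado Theorem; Polar Space; Dual Polar Graph; Anticode}
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$\{0,1,\ldots,t\}$-clique} of a graph is a set of vertices whose mutual distances are at most $t$. Finding the largest such sets is the subject of the theorem of Erd\H{o}s, Ko, and Rado \cite{EKR} for Johnson graphs, and of Kleitman's theorem \cite{Kleitman} for hypercubes. Analogues for vector spaces are due to Hsieh \cite{Hsieh} in the first case, and to Liao, Liu, and Yan \cite{LLY} and Lv and Xu \cite{LX} in the second.

The vertices of a \emph{dual polar graph} are the generators of a finite classical polar space of rank $d$, and the distance between two generators is
\[
 \partial(x,y)=d-\dim(x\cap y).
\]
Following \cite{IM}, we call its $\{0,1,\ldots,t\}$-cliques \emph{$(d,t)$-EKR sets}. The case $t=d-1$ was studied by Stanton \cite{Stanton} and by Pepe, Storme, and Vanhove \cite{PSV}, and the case $t=2$ by Brouwer and Hemmeter \cite{BH}. For general $t$ the following is known.

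\begin{theorem}[Ihringer and Metsch \cite{IM}]\label{thm_IM}
Consider a finite classical polar space of rank $d$ over the field with $q$ elements. Let $0\le t\le\sqrt{8d/5}-2$ if $q\ge3$, and $0\le t\le\sqrt{8d/9}-2$ if $q=2$. Then, up to isomorphism, there is exactly one $(d,t)$-EKR set of maximum size, and it is given in {\rm(a)} or {\rm(b)} below.
\end{theorem}

We prove the same conclusion under a weaker hypothesis.

\begin{theorem}\label{thm_main}
Let $t\ge0$ and $d\ge 4t+2$. In every finite classical polar space of rank $d$, the $(d,t)$-EKR sets of maximum size are precisely the following.
\begin{enumerate}[\rm(a)]
\item For $t=2s$: the set of all generators that meet a fixed generator in dimension at least $d-s$.
\item For $t=2s+1$: the set of all generators that meet a fixed totally isotropic $(d-1)$-space in dimension at least $d-1-s$.
\end{enumerate}
\end{theorem}

This contains Theorem \ref{thm_IM}. Indeed, both hypotheses of that theorem give
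\[
 8d\ \ge\ 5(t+2)^2\ =\ 8(4t+1)+(5t^2-12t+12)\ >\ 8(4t+1),
\]
so $d\ge4t+2$. Uniqueness up to isomorphism follows from Witt's theorem, by which the isometry group is transitive on the totally isotropic subspaces of each dimension.

The proof in \cite{IM} analyses triples of generators, separately for even and odd $t$, and bounds the exceptional configurations with Hoffman's bound. For this it determines the smallest eigenvalue of a sum of distance matrices and develops a series of analytic estimates. The case $q=2$ needs other estimates and is deferred to \cite{Thesis}. Here one observation replaces these steps. If a $(d,t)$-EKR set lies in no ball of radius $t-j$, then its part in any ball of radius $j$ is covered by a few balls of radius $j-1$, and their number does not depend on $d$. By iteration, a largest set lies in a ball of radius $\lceil t/2\rceil$. This settles even $t$, and odd $t$ takes one more count.

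Branching arguments of this kind are well known. They occur in the work of Erd\H{o}s and Lov\'asz \cite{EL} on intersecting families, and in the peeling method of Kupavskii and Zakharov \cite{KZ}, which Ihringer and Kupavskii \cite{IK} adapted to vector spaces. Closest to our version is the search tree of Gramm, Niedermeier, and Rossmanith \cite{GNR} for the closest string problem, where a candidate centre is moved one step towards a word that is too far away. The last count for odd $t$ is the usual argument for Hsieh's theorem in large dimension; that theorem plays the same role in \cite{LX}.

The paper is organized as follows. Section \ref{sec_polar} collects what we need about polar spaces. Section \ref{sec_cover} contains the covering argument, and Section \ref{sec_odd} the additional step for odd $t$. Theorem \ref{thm_main} is proved in Section \ref{sec_proof}.

\section{Basic Properties of Polar Spaces}\label{sec_polar}

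We fix a finite classical polar space of rank $d$ over the field with $q$ elements; see \cite[Section 9.4]{BCN} for background. Its \emph{type} $e$ is $0$, $\frac12$, $1$, $1$, $\frac32$, $2$ for $Q^+(2d-1,q)$, $H(2d-1,q)$, $Q(2d,q)$, $W(2d-1,q)$, $H(2d,q)$, $Q^-(2d+1,q)$, respectively. All dimensions are vector space dimensions, and a \emph{point} is a totally isotropic $1$-space. For quadrics, totally isotropic means totally singular, and $\perp$ refers to the associated bilinear form. The sum of two perpendicular totally isotropic subspaces is totally isotropic. Since generators are maximal, a totally isotropic subspace perpendicular to a generator lies in that generator.

The number of subspaces of dimension $i$, and also of codimension $i$, in an $n$-space is $\gauss{n}{i}=\prod_{h=1}^{i}(q^{n-h+1}-1)/(q^h-1)$ for $0\le i\le n$. In particular, $\gauss{n}{1}\le q^n-1$. We use one standard count in polar spaces: if $T$ has codimension $i$ in a generator $m$, then exactly
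\begin{equation}\label{eq_w}
 w_i:=q^{\binom i2+ie}
\end{equation}
generators $x$ satisfy $x\cap m=T$. This is the number of generators disjoint from a given one in the quotient polar space on $T$, which has rank $i$ and type $e$; see \cite[Section 9.4]{BCN}.

For a totally isotropic subspace $U$, let $B_j(U)$ be the set of generators $x$ with $\dim(x\cap U)\ge\dim U-j$. For a generator $m$ we call $B_j(m)=\{x:\partial(x,m)\le j\}$ a \emph{ball of radius $j$}. By \eqref{eq_w} its size is
\[
 \beta_j:=\sum_{i=0}^j\gauss{d}{i}w_i.
\]

\begin{example}\label{ex}
Let $s<d$, let $m$ be a generator, and let $H$ be a hyperplane of $m$. Then $B_s(m)$ is a $(d,2s)$-EKR set of size $\beta_s$. The set $B_s(H)$ is a $(d,2s+1)$-EKR set of size $\beta_s+\gauss{d-1}{s}w_{s+1}$, and
\begin{equation}\label{eq_BH}
 B_s(H)=B_s(m)\cup\{x:\partial(x,m)=s+1,\ x\cap m\subseteq H\}.
\end{equation}
\end{example}

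\begin{proof}
Two elements of $B_s(U)$ meet in dimension at least $\dim U-2s$, which gives the EKR properties. Equation \eqref{eq_BH} holds because $x\cap H$ either equals $x\cap m$ or is a hyperplane of it. The size of $B_s(H)$ now follows from \eqref{eq_w}.
\end{proof}

\begin{lemma}\label{lem_growth}
If $1\le j\le s\le d/2$, then $\beta_j>q^{d+e-s}\beta_{j-1}$.
\end{lemma}

\begin{proof}
For $1\le i\le s$ we have
\[
 \frac{\gauss{d}{i}w_i}{\gauss{d}{i-1}w_{i-1}}
 =\frac{q^{d-i+1}-1}{q^i-1}\,q^{i-1+e}
 \ge q^{d-2i+1}\,q^{i-1+e}\ge q^{d+e-s}.
\]
Clearing the denominator and summing over $i=1,\ldots,j$ gives $\beta_j-1\ge q^{d+e-s}\beta_{j-1}$.
\end{proof}

The next lemma describes how to move a centre $m$ one step towards a generator $x$. It is a form of the familiar near polygon geometry of dual polar spaces \cite{Cameron}. For a point $p\not\subseteq m$, the subspace $m\cap p^\perp$ is a hyperplane of $m$, so
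\[
 m_p:=p+(m\cap p^\perp)
\]
is a generator that meets $m$ in this hyperplane.

\begin{lemma}\label{lem_geom}
Let $m$, $x$, $y$ be generators.
\begin{enumerate}[\rm(a)]
\item If $p$ is a point of $x$ outside $m$, then $\partial(x,m_p)<\partial(x,m)$.
\item If a hyperplane $H$ of $m$ contains $x\cap m$, then there is a generator $m'$ with $m'\cap m=H$ and $\partial(x,m')<\partial(x,m)$.
\item If $\partial(x,y)<\partial(x,m)+\partial(y,m)$, then some hyperplane of $m$ contains both $x\cap m$ and $y\cap m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $x\cap m\subseteq p^\perp$, so $x\cap m_p$ contains both $x\cap m$ and $p$.

(b) Put $j=\partial(x,m)$ and write $H=(x\cap m)\oplus C$, so that $\dim C=j-1$. Then $\dim(x\cap C^\perp)\ge d-j+1>\dim(x\cap m)$. Hence $x\cap C^\perp$ contains a point $p$ outside $m$. This point is perpendicular to $C$ and to $x\cap m$, so $m\cap p^\perp=H$. By (a) we can take $m'=m_p$.

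(c) Suppose that no such hyperplane exists, that is, $(x\cap m)+(y\cap m)=m$. Then $x\cap y$ is perpendicular to $m$, and so it lies in $m$. Thus $x\cap y=(x\cap m)\cap(y\cap m)$, and the dimension formula in $m$ gives $\partial(x,y)=\partial(x,m)+\partial(y,m)$, a contradiction.
\end{proof}

\section{A Covering Property of $(d,t)$-EKR Sets}\label{sec_cover}

Put $\lambda:=q^{t+1+e/2}$. As $0\le e\le2$, both $q^{t+1}$ and $q^{t+e}$ are at most $\lambda$.

\begin{lemma}\label{lem_cover}
Let $Y$ be a $(d,t)$-EKR set, let $m$ be a generator, and let $1\le j\le t$. If $Y\not\subseteq B_{t-j}(m)$, then $Y\cap B_j(m)$ is covered by at most $\lambda$ balls of radius $j-1$.
\end{lemma}

\begin{proof}
Fix $y\in Y$ with $k:=\partial(y,m)>t-j$, and let $x\in Y\cap B_j(m)$ be arbitrary.

\textbf{Case 1: $k\le t$.} If $x\notin B_{j-1}(m)$, then $\partial(x,m)+\partial(y,m)=j+k>t\ge\partial(x,y)$. By Lemma \ref{lem_geom} (c) and (b), $x$ then lies in $B_{j-1}(m')$ for a generator $m'$ that meets $m$ in a hyperplane through $y\cap m$. There are $\gauss{k}{1}$ such hyperplanes, and each of them gives $w_1=q^e$ generators $m'$. Including $B_{j-1}(m)$, we have used $1+q^e\gauss{k}{1}\le q^{t+e}\le\lambda$ balls.

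\textbf{Case 2: $k>t$.} Fix a $(t+1)$-dimensional subspace $C$ of $y$ with $C\cap m=0$. Since $x\cap y$ has codimension at most $t$ in $y$, it contains a point $p$ of $C$. By Lemma \ref{lem_geom} (a), $x\in B_{j-1}(m_p)$. The number of points of $C$ is $\gauss{t+1}{1}<q^{t+1}\le\lambda$.
\end{proof}

The \emph{radius} of a non-empty set of generators is the smallest radius of a ball containing it. A $(d,t)$-EKR set has radius at most $t$, because any of its elements can serve as a centre.

\begin{corollary}\label{cor_radius}
If a $(d,t)$-EKR set $Y$ has radius $\rho>t/2$, then $|Y|\le\lambda^{2\rho-t}\beta_{t-\rho}$.
\end{corollary}

\begin{proof}
If $t-\rho<j\le\rho$, then $Y$ lies in no ball of radius $t-j$, so Lemma \ref{lem_cover} applies to every generator $m$. Start with one ball of radius $\rho$ containing $Y$. For $j=\rho,\rho-1,\ldots,t-\rho+1$ in turn, use the lemma to replace each ball of radius $j$ by at most $\lambda$ balls of radius $j-1$. After these $2\rho-t$ steps, $Y$ is covered by at most $\lambda^{2\rho-t}$ balls of radius $t-\rho$.
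\end{proof}

\section{EKR Sets of Small Radius, $t$ odd}\label{sec_odd}

\begin{lemma}\label{lem_odd}
Let $d\ge3s+3$, let $m$ be a generator, and let $Y\subseteq B_{s+1}(m)$ be a $(d,2s+1)$-EKR set. Then $Y\subseteq B_s(H)$ for a hyperplane $H$ of $m$, or $|Y|<\beta_s+\gauss{d-1}{s}w_{s+1}$.
\end{lemma}

\begin{proof}
Let $\cT=\{x\cap m: x\in Y,\ \partial(x,m)=s+1\}$. If a hyperplane $H$ of $m$ contains all members of $\cT$, then $Y\subseteq B_s(H)$ by \eqref{eq_BH}. Assume that there is no such hyperplane. By \eqref{eq_w} we have $|Y|\le\beta_s+|\cT|w_{s+1}$, so it suffices to show that $|\cT|<\gauss{d-1}{s}$.

Fix $T_0\in\cT$, and for each hyperplane $H$ of $m$ through $T_0$ fix $T_H\in\cT$ with $T_H\not\subseteq H$. By Lemma \ref{lem_geom} (c), any two members of $\cT$ lie in a common hyperplane of $m$. So every $T\in\cT$ lies in a hyperplane $H\supseteq T_0$ and in a hyperplane $H'\supseteq T_H$, and necessarily $H'\ne H$. Thus $T$ has codimension $s-1$ in the $(d-2)$-space $H\cap H'$; in particular, $s\ge1$. There are at most $\gauss{s+1}{1}^2$ pairs $(H,H')$. Using $d-1-s\ge2s+2$, we obtain
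\[
 |\cT|\le\gauss{s+1}{1}^2\gauss{d-2}{s-1}<q^{2s+2}\gauss{d-2}{s-1}
 \le\frac{q^{d-1}-1}{q^s-1}\gauss{d-2}{s-1}=\gauss{d-1}{s}.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{sec_proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Write $t=2s+\varepsilon$ with $\varepsilon\in\{0,1\}$. Let $Y$ be a $(d,t)$-EKR set of maximum size, and let $\rho$ be its radius. By Example \ref{ex}, $|Y|\ge\beta_s$.

We claim that $\rho\le s+\varepsilon$. Suppose instead that $\rho=s+\varepsilon+u$ with $u\ge1$. Then $s\ge u\ge1$, since $\rho\le t$. We have
\begin{equation}\label{eq_compare}
 \lambda^{2+\varepsilon}\le q^{d+e-s}.
\end{equation}
Indeed, for even $t$ we have $\lambda^2=q^{4s+2+e}$ and $d\ge8s+2\ge5s+2$. For odd $t$ we have $\lambda^3=q^{6s+6+3e/2}\le q^{6s+7+e}$ and $d\ge8s+6\ge7s+7$. Now Corollary \ref{cor_radius}, inequality \eqref{eq_compare}, and Lemma \ref{lem_growth} give
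\[
 |Y|\le\lambda^{2u+\varepsilon}\beta_{s-u}\le\lambda^{(2+\varepsilon)u}\beta_{s-u}
 \le q^{(d+e-s)u}\beta_{s-u}<\beta_s.
\]
This contradiction proves the claim, so $Y\subseteq B_{s+\varepsilon}(m)$ for some generator $m$.

\textbf{Case $t$ even.} From $Y\subseteq B_s(m)$ and $|Y|\ge\beta_s$ we get $Y=B_s(m)$.

\textbf{Case $t$ odd.} By Example \ref{ex}, $|Y|\ge\beta_s+\gauss{d-1}{s}w_{s+1}$. As $d\ge3s+3$, Lemma \ref{lem_odd} gives $Y\subseteq B_s(H)$ for a hyperplane $H$ of $m$, and comparing sizes shows $Y=B_s(H)$.

Conversely, by Example \ref{ex}, for given $t$ the sets listed in the theorem are $(d,t)$-EKR sets of one and the same size. So all of them have maximum size.
\end{proof}

\begin{remark}
The proof uses only $d\ge\frac52t+2$ for even $t$, and $d\ge\frac72(t+1)$ for odd $t$.
\end{remark}

\section{Conclusions}

A linear lower bound on $d$ cannot be avoided in Theorem \ref{thm_main}. For $2\le t=2s\le d$, the generators through a fixed totally isotropic $(d-t)$-space form a $(d,t)$-EKR set with at least $w_t=q^{\binom t2+te}$ elements, while $\beta_s$ has degree $s(d-s)+\binom s2+se$ in $q$. So for $d<\frac54t+e-\frac12$ and large $q$, balls of radius $s$ do not have maximum size. A list of the largest $(d,t)$-EKR sets for all $d$ and $t$ is conjectured in \cite{IM}. Theorem \ref{thm_main} confirms this conjecture for $d\ge4t+2$; we do not settle it in general.

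\end{document}
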